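\documentclass[]{amsart}

\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}_\mathrm{clamp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stability of clamped and closed $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-elastica, clamped boundary condition, closed curve, stability, flat-core.}
\subjclass[2020]{49Q10 and 53A04.}

\begin{abstract}
We classify the stable clamped flat-core $p$-elasticae in $\R^2$, and show that in $\R^d$, $d\geq3$, a single complete loop causes instability. We then prove that every stable clamped $p$-elastica in $\R^d$ is a global minimizer if and only if $p\geq2$ and $d\geq4$. Finally, for all $p\in(1,\infty)$ and $d\geq3$, we prove that the once covered circle is the only stable closed $p$-elastica.
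\end{abstract}

\maketitle

\section{Introduction}

Miura and Yoshizawa \cite{MY_pin} recently finished classifying the stable pinned $p$-elasticae in Euclidean space. This paper strengthens their instability theorem to the clamped boundary condition, and goes on to treat general clamped and closed $p$-elasticae.

For $p\in(1,\infty)$, the \emph{$p$-bending energy} of an arclength parametrized curve $\gamma:[0,L]\to\R^d$ is
\[
\B_p[\gamma]:=\int_0^L|\gamma''|^p\,ds.
\]
Its critical points among curves of fixed length are the \emph{$p$-elasticae}; for $p=2$ they are Euler's elasticae. For $P_0,P_1\in\R^d$ with $|P_0-P_1|<L$ and $V_0,V_1\in\bS^{d-1}$, let $\Ac$ be the set of $\gamma\in W^{2,p}(0,L;\R^d)$ such that
\[
|\gamma'|\equiv1,\quad \gamma(0)=P_0,\quad \gamma(L)=P_1,\quad \gamma'(0)=V_0,\quad \gamma'(L)=V_1.
\]
We call $\gamma$ \emph{stable} (resp.\ \emph{minimal}) in $\R^d$ if it is a $W^{2,p}$-local (resp.\ global) minimizer of $\B_p$ in the class $\Ac$ given by its own boundary data. The pinned problem drops the two conditions on $\gamma'$. Hence instability in our sense implies pinned instability.

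If $p>2$, there are \emph{flat-core} $p$-elasticae, which are built from loops and segments (see Section~\ref{subsect:flat}). In the pinned problem they are the only candidates for local minimizers other than the global one \cite{MY_Crelle,GM}. In $\R^2$ exactly the quasi-alternating ones are local minimizers \cite{MY_Crelle,MY_JLMS,MY_pin}. For $d\geq3$ none is, and thus every pinned local minimizer is global \cite[Theorem 1.3, Corollary 1.4]{MY_pin}. The perturbations used for $d\geq3$ in \cite{MY_pin} turn the tangents at the endpoints, so they are not admissible in $\Ac$.

Less is known about the clamped problem. There is a detailed theory for $p=d=2$ (see e.g.\ \cite{SS,MW}), and general necessary conditions are given in \cite{MY_Crelle}. For closed curves, Langer--Singer \cite{LS} proved that the once covered circle is the only stable closed elastica in $\R^3$ when $p=2$. Gruen--Miura \cite[Section 1.3]{GM} record the case $p\neq2$ as open. Gruen \cite{Gruen} has since constructed infinitely many non-planar closed $p$-elasticae for every $p$.

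We begin with flat-core $p$-elasticae. Under the clamped condition their first and last loops may be incomplete. In the plane, a \emph{reversal point} is a point where two loops of opposite directions meet with no segment between them.

\begin{theorem}\label{thm:flat}
Let $p>2$ and let $\gamma\in\Ac$ be a flat-core $p$-elastica.
\begin{itemize}
\item[(i)] If $d=2$, then $\gamma$ is unstable if and only if it has a reversal point and its curvature has at least one other zero in $[0,L]$.
\item[(ii)] If $d\geq3$ and $\gamma$ contains a complete loop, then $\gamma$ is unstable, even under perturbations supported in the interior of that loop.
\end{itemize}
\end{theorem}

Every pinned flat-core $p$-elastica contains a complete loop, so (ii) implies \cite[Theorem 1.3]{MY_pin}. It also applies to any other boundary condition.

Our second result determines exactly when the clamped counterpart of \cite[Corollary 1.4]{MY_pin} holds.

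\begin{theorem}\label{thm:local-global}
Let $p\in(1,\infty)$ and $d\geq2$.
\begin{itemize}
\item[(i)] If $p\geq2$ and $d\geq4$, then every stable curve in $\R^d$ is minimal. If $p\geq2$ and $d=3$, the same holds for every stable curve that is planar.
\item[(ii)] If $p<2$ or $d\leq3$, then there is a stable curve in $\R^d$ that is not minimal.
\end{itemize}
\end{theorem}

To our knowledge, (i) is new even for $p=2$. For $p\geq2$ and $d\geq3$, the proof shows that minimality is equivalent to the nonnegativity of one scalar quadratic form. This leads to explicit criteria (Proposition~\ref{prop:explicit}).

Although (i) fails for general data if $d=3$ or $p<2$, it survives for closed curves. This answers the question of Gruen--Miura for all exponents.

\begin{theorem}\label{thm:closed}
Let $p\in(1,\infty)$, $d\geq3$, $P_0=P_1$, and $V_0=V_1$. Then $\gamma\in\Ac$ is stable if and only if it is a once covered circle.
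\end{theorem}

In particular, the circle is the only local minimizer among closed curves of given length. No explicit formula for non-planar closed $p$-elasticae is needed. We view the unit tangent as a geodesic of a rotationally symmetric metric and show that its Morse index exceeds the number of constraints.

We do not classify all the stable non-minimal curves in the range of Theorem~\ref{thm:local-global} (ii). For instance, for non-planar flat-core arcs in $\R^3$ without a complete loop, we determine minimality but not stability.

Section~\ref{sect:pre} collects the basic equations and known structure results. Theorem~\ref{thm:flat} (i) is proved in Section~\ref{sect:2D}, and Theorems~\ref{thm:flat} (ii) and \ref{thm:local-global} (i) in Section~\ref{sect:nD}. Sections~\ref{sect:examples} and \ref{sect:closed} contain the proofs of Theorems~\ref{thm:local-global} (ii) and \ref{thm:closed}.

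\section{Preliminary}\label{sect:pre}

We write $q:=\frac{p}{p-1}$, $T:=\gamma'$, $k:=|T'|$, and $W:=k^{p-2}T'$. We often identify $\gamma\in\Ac$ with $T$. Thus we minimize $\int|T'|^p$ among maps $T\in W^{1,p}(0,L;\bS^{d-1})$ with given boundary values and with $\int T=P_1-P_0$. Such maps are non-constant.

\subsection{$p$-Elastica}

The following lemma restores the integral constraint after a perturbation.

\begin{lemma}\label{lem:correct}
Let $T\in W^{1,p}(0,L;\bS^{d-1})$ be non-constant on an open interval $I$. There are $\eta_1,\dots,\eta_d\in C_c^\infty(I;\R^d)$ and $C>0$ with the following property. For each $S\in W^{1,p}(0,L;\bS^{d-1})$ uniformly close to $T$, there is $a\in\R^d$ such that
\[
S^a:=\frac{S+\sum_j a_j\eta_j}{|S+\sum_j a_j\eta_j|}\quad\text{satisfies}\quad \int_0^LS^a=\int_0^LT,\qquad |a|\leq C\Big|\int_0^L(S-T)\Big|.
\]
\end{lemma}

\begin{proof}
The map $\eta\mapsto\int(\eta-\langle\eta,T\rangle T)$ from $C_c^\infty(I;\R^d)$ to $\R^d$ is onto, since a vector orthogonal to its range is parallel to $T(s)$ for all $s\in I$. Choose $\eta_j$ with image $e_j$. Then apply the inverse function theorem to $a\mapsto\int S^a$, with $S$ as a parameter.
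\end{proof}

Let $\gamma$ be stable. By the same surjectivity there is a multiplier $F\in\R^d$ such that $T$ is critical for $\int(\frac1p|T'|^p-\langle F,T\rangle)$ among sphere-valued maps with the same boundary values. That is,
\begin{equation}\label{eq:EL}
-W'-\mu T=F,\qquad \mu:=k^p-\langle F,T\rangle.
\end{equation}
This gives first $W\in W^{1,1}$, then $\gamma\in C^2$ and $W\in C^1$. Multiplying \eqref{eq:EL} by $T'=|W|^{q-2}W$, we find a constant $h$ with
\begin{equation}\label{eq:h}
\tfrac1qk^p+\langle F,T\rangle=h.
\end{equation}
Equations \eqref{eq:EL} and \eqref{eq:h} are the integrated form of the $p$-elastica equation in \cite[Section 2]{GM}, with $\lambda=ph$. We use the following structure theorem.

\begin{proposition}[{\cite[Theorems 1.2--1.4]{GM}}]\label{prop:structure}
A non-planar $p$-elastica is either a flat-core $p$-elastica (and then $p>2$), or an analytic three-dimensional curve whose curvature and torsion vanish nowhere.
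\end{proposition}

We call $p$-elasticae of the second kind \emph{twisted}.

\subsection{Flat-core $p$-elastica}\label{subsect:flat}

Let $p>2$ and $U(x):=1-\cos x$. We describe the curves of \cite{MY_AMPA,GM} through their tangents. We apply a similarity so that $F=e_1$ and $h=1$. A \emph{segment} is an arc with $T\equiv e_1$. A \emph{complete loop} is an arc on which, for some unit vector $\sigma\perp e_1$,
\begin{equation}\label{eq:loop}
T=\cos\vartheta\,e_1+\sin\vartheta\,\sigma,\qquad \vartheta'=k=(qU(\vartheta))^{1/p},
\end{equation}
and $\vartheta$ increases strictly from $0$ to $2\pi$. Its length is finite because $p>2$. A \emph{flat-core $p$-elastica} is a non-straight subarc of a finite concatenation of segments and complete loops, where $\sigma$ may differ from loop to loop.

At a small distance $\delta$ from an end of a loop, \eqref{eq:loop} gives
\begin{equation}\label{eq:ends}
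|T-e_1|\asymp\delta^{\frac{p}{p-2}},\qquad k^{p-2}\asymp\delta^2.
\end{equation}
Since $U$ increases on $[0,\pi]$, each complete loop satisfies
\begin{equation}\label{eq:advance}
\int\langle T,e_1\rangle\,ds=2\int_0^\pi\frac{\cos x}{(qU(x))^{1/p}}\,dx>0.
\end{equation}

\section{The stability of planar clamped flat-core}\label{sect:2D}

Here $p>2$, $d=2$, and $T=(\cos\theta,\sin\theta)$ is the tangent of a flat-core $p$-elastica. For a function $\tilde\theta$ on an interval $I=[a,b]$, set
\[
\G_I[\tilde\theta]:=\int_I\Big(\frac1p|\tilde\theta'|^p+U(\tilde\theta)\Big)ds.
\]
On $\Ac$ the functional $\G:=\G_{[0,L]}$ differs from $\frac1p\B_p$ by a constant. We estimate it by the Modica--Mortola argument (cf.\ \cite{Miura20} for $p=2$), with a shifted potential. For $v\geq0$ let
\[
\Phi(x,v):=\int_0^x\big(q(U(y)-v)_+\big)^{1/q}dy,\qquad \Phi(x):=\Phi(x,0).
\]
If $U(\tilde\theta)\geq v$ on $I$, then Young's inequality gives
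\begin{equation}\label{eq:Young}
\G_I[\tilde\theta]\geq v|I|+|\Phi(\tilde\theta(b),v)-\Phi(\tilde\theta(a),v)|.
\end{equation}
Equality holds if $v=0$, $\tilde\theta=\theta$, and $\theta$ is monotone on $I$. Now let $\eps:=\min_I|\tilde\theta|$ and suppose that $|\tilde\theta|\leq2\pi-\eps$ on $I$. Splitting $I$ at a point where $|\tilde\theta|=\eps$, we obtain
\begin{equation}\label{eq:Young2}
\G_I[\tilde\theta]\geq v|I|+\Phi(|\tilde\theta(a)|,v)+\Phi(|\tilde\theta(b)|,v),\qquad v=U(\eps).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flat} (i)]
In the first two cases, $\tilde\theta$ denotes the angle of a competitor and is uniformly close to $\theta$. In particular $\tilde\theta=\theta$ at $0$ and $L$.

\emph{Case 1: there is no reversal point.}
Let $I=[a,b]$ be a maximal segment, and normalize $\theta=0$ on $I$. For $x\geq0$ we have
\[
\Phi(x)-\Phi(x,v)\leq qv\int_0^x(qU(y))^{-1/p}dy,
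\]
and the integral tends to $0$ with $x$. So the term $v|I|$ in \eqref{eq:Young2} absorbs these differences, and
\[
\G_I[\tilde\theta]\geq|\Phi(\tilde\theta(a))-\Phi(\theta(a))|+|\Phi(\tilde\theta(b))-\Phi(\theta(b))|.
\]
This inequality does not depend on the normalization. On each interval complementary to the segments, $\theta$ is monotone and we use \eqref{eq:Young} with $v=0$. Summation and the triangle inequality give $\G[\tilde\theta]\geq\G[\theta]$. Thus $\gamma$ is stable.

\emph{Case 2: a reversal point $s_0$ is the only zero of $k$.}
We may assume that $\theta(s_0)=0$ and $0<\theta<2\pi$ elsewhere. Put $\alpha_0:=\theta(0)$, $\alpha_1:=\theta(L)$, and
\[
t(\alpha,\eps):=\int_\eps^\alpha\big(q(U(y)-U(\eps))\big)^{-1/p}dy.
\]
Then $L=t(\alpha_0,0)+t(\alpha_1,0)$. For $I=[0,L]$, the right-hand side of \eqref{eq:Young2} equals $\G[\theta]$ at $v=0$, and its $v$-derivative is $L-t(\alpha_0,\eps)-t(\alpha_1,\eps)$. Stability therefore follows if $t(\alpha,\eps)<t(\alpha,0)$ for fixed $\alpha\in(0,2\pi)$ and small $\eps>0$. Since $U(x+\eps)-U(\eps)=2\sin\frac x2\sin(\frac x2+\eps)$,
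\[
t(\alpha,0)-t(\alpha,\eps)\geq\int_0^{\alpha-\eps}\frac{(\sin\frac x2)^{-1/p}-(\sin(\frac x2+\eps))^{-1/p}}{(2q\sin\frac x2)^{1/p}}\,dx.
\]
The integrand is positive for $x\leq\frac\pi2$ and is $O(\eps)$ for $x\geq\frac\pi2$. The interval $(0,\eps)$ contributes at least $c\eps^{1-2/p}$ with $c>0$. Hence the integral is positive for small $\eps$.

\emph{Case 3: there are a reversal point $s_0$ and another zero $s_1$ of $k$.}
We may assume that $s_1>s_0$ and $\theta(s_0)=0$. For small $\delta>0$ we have $\theta(s_0-\delta)=\theta(s_0+\delta)$. Call the modulus of this value $\eps$, so that $\delta\asymp\eps^{1-2/p}$ by \eqref{eq:ends}. Remove the piece over $(s_0-\delta,s_0+\delta)$ and insert a segment of length $2\delta$ at $s_1$. This lowers $\G$ by $2\Phi(\eps)\asymp\eps^{3-2/p}$ and changes $\int T$ by $O(\eps\delta)$.

Restore $\int T$ by Lemma~\ref{lem:correct}, using a fixed interval compactly contained in the loop before $s_0$. There the curve has not been changed and is critical for $\G$. So the correction costs $O(\eps^2\delta^2)=O(\eps^{4-4/p})$. As $p>2$, we have $4-\frac4p>3-\frac2p$. The resulting curves thus have less energy than $\gamma$, and they converge to $\gamma$ in $W^{2,p}$ as $\delta\to0$.
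\end{proof}

\section{Stability and minimality in higher dimensions}\label{sect:nD}

Throughout this section $p\geq2$. For a $p$-elastica $\gamma\in\Ac$ define
\[
Q(\phi,\psi):=\int_0^L\big(k^{p-2}\phi'\psi'-\mu\phi\psi\big)ds,\qquad Q(\phi):=Q(\phi,\phi),
\]
with $k^0:=1$. Let $X$ be the space of Lipschitz functions on $[0,L]$ that vanish at both endpoints and have mean zero. By \eqref{eq:EL}, for each $a\in\R^d$,
\begin{equation}\label{eq:Jacobi}
\phi=\langle a,T\rangle\quad\text{solves}\quad-(k^{p-2}\phi')'-\mu\phi=\langle a,F\rangle.
\end{equation}

The form $Q$ is the second variation in a direction orthogonal to the whole curve (cf.\ \cite{Maddocks} for $p=2$). We show that it also controls all large perturbations. The quadratic identity below is familiar for harmonic and Ginzburg--Landau maps, see e.g.\ \cite{INSZ}. The principle that one unused dimension makes a local minimizer global is known in low-rank semidefinite programming \cite{JBAS}.

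\begin{proposition}\label{prop:Q}
Let $\gamma\in\Ac$ be a $p$-elastica.
\begin{itemize}
\item[(i)] If $Q\geq0$ on $X$, then $\gamma$ is minimal.
\item[(ii)] If $\gamma$ is stable and lies in an affine hyperplane, then $Q\geq0$ on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tilde\gamma\in\Ac$ have tangent $\tilde T$ and curvature $\tilde k$, and put $\xi:=\tilde T-T$. Then $\xi\in W_0^{1,p}$, $\int\xi=0$, and $2\langle T,\xi\rangle=-|\xi|^2$. By \eqref{eq:EL},
\[
\int k^{p-2}(\tilde k^2-k^2)=\int\big(k^{p-2}|\xi'|^2+2\langle\mu T+F,\xi\rangle\big)=\sum_{i=1}^dQ(\xi_i).
\]
Consequently
\begin{equation}\label{eq:identity}
\B_p[\tilde\gamma]-\B_p[\gamma]=\frac p2\sum_{i=1}^dQ(\xi_i)+\int\Big(\tilde k^p-k^p-\frac p2k^{p-2}(\tilde k^2-k^2)\Big).
\end{equation}
The last integrand is nonnegative because $x\mapsto x^{p/2}$ is convex. Each $\xi_i$ is a $W^{1,2}$-limit of elements of $X$, so (i) follows.

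For (ii), assume that $T\perp e_d$ and let $\phi\in X$. The map $S=\sqrt{1-t^2\phi^2}\,T+t\phi e_d$ satisfies $\int(S-T)=O(t^2)$. Lemma~\ref{lem:correct} gives an admissible $\tilde T=T+t\phi e_d+O(t^2)$, where the error is measured in $W^{1,\infty}$. Since $T'\perp e_d$, we have $\tilde k^2-k^2=O(t^2)$ uniformly. The function $x^{p/2}$ is $C^1$ on $[0,\infty)$, so the right-hand side of \eqref{eq:identity} equals $\frac p2t^2Q(\phi)+o(t^2)$. Stability gives $Q(\phi)\geq0$.
\end{proof}

We need one observation on endpoints. Suppose that $k^{p-2}=O(\delta^2)$ at distance $\delta$ from an endpoint, as in \eqref{eq:ends}. Cutting off a Lipschitz function linearly over a length $\delta$ there changes $Q$ by $O(\delta)$. Its mean can be restored by an $O(\delta)$ multiple of a fixed bump function. Hence, \emph{in testing whether $Q\geq0$ on $X$, the boundary condition at such an endpoint may be dropped}.

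\begin{proof}[Proof of Theorem~\ref{thm:flat} (ii)]
We may assume that $\gamma$ is a single complete loop \eqref{eq:loop}. Put $u:=\cos\vartheta$ and $v:=(\sin\vartheta)_+$. Since $W$ vanishes at both ends, \eqref{eq:Jacobi} gives $Q(u,\phi)=\int\phi$ for all Lipschitz $\phi$. It also gives $Q(v)=0$. We have $m:=\int v>0$, and $G:=\int u>0$ by \eqref{eq:advance}. The function $v-\frac mGu$ has mean zero, and
\begin{equation}\label{eq:negative}
Q\Big(v-\frac mGu\Big)=-\frac{m^2}{G}<0.
\end{equation}
Cutting off, we find $\phi\in X$ with compact support in $(0,L)$ and $Q(\phi)<0$. The loop is planar and $d\geq3$. So Proposition~\ref{prop:Q} (ii) shows that a compact subarc of its interior is unstable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-global} (i)]
By Theorem~\ref{thm:flat} (ii), a stable flat-core $p$-elastica consists of at most two incomplete loops and a segment. It therefore spans at most three dimensions. By Proposition~\ref{prop:structure} the same is true of every stable curve. Under either assumption the curve thus lies in a hyperplane, and both parts of Proposition~\ref{prop:Q} apply.
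\end{proof}

\begin{corollary}\label{cor:Q}
For $d\geq3$, a $p$-elastica $\gamma\in\Ac$ is minimal if and only if $Q\geq0$ on $X$.
\end{corollary}

\begin{proof}
Only the necessity for $d=3$ remains. Let $P_0=0$, and take a minimizer in $\R^4$ with the same boundary data. It exists by the direct method and, as just shown, lies in a hyperplane. An orthogonal map fixing $V_0,V_1,P_1$ carries this hyperplane to $\R^3$. Hence a curve that is minimal in $\R^3$ is minimal in $\R^4$, and Proposition~\ref{prop:Q} (ii) applies.
\end{proof}

The criterion can be made explicit. For $p>2$, let $g(0):=0$ and
\[
g(\alpha):=\int_0^\alpha\frac{\sin(\alpha-x)}{\sin\alpha}\,\frac{dx}{(qU(x))^{1/p}},\qquad\alpha\in(0,2\pi)\setminus\{\pi\}.
\]

\begin{proposition}\label{prop:explicit}
Let $p\geq2$ and $d\geq3$.
\begin{itemize}
\item[(i)] A twisted $p$-elastica is minimal if and only if $T(0)$, $T(t)$, and $\gamma(t)-\gamma(0)$ are linearly independent for every $t\in(0,L)$.
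\item[(ii)] Let a flat-core $p$-elastica, normalized as in Section~\ref{subsect:flat}, consist of two incomplete loops joined by a segment of length $\ell\geq0$. Let $0\leq\alpha_0\leq\alpha_1<2\pi$ be their total curvatures. Then it is minimal if and only if
\[
\alpha_1\leq\pi,\qquad\text{or}\qquad\alpha_0<\pi<\alpha_1\ \text{ and }\ \ell+g(\alpha_0)+g(\alpha_1)\leq0.
\]
\end{itemize}
These conditions also characterize stability if $d\geq4$ or if the curve is planar.
\end{proposition}

\begin{proof}
The last assertion follows from Theorem~\ref{thm:local-global} (i). For the others we use Corollary~\ref{cor:Q}.

(i) We regard $\gamma$ as a curve in $\R^3$. The solutions of $-(k^{p-2}\phi')'-\mu\phi=\mathrm{const}$ form a three-dimensional space. By \eqref{eq:Jacobi} they are exactly the functions $\langle a,T\rangle$. So the three vectors are dependent at $t$ if and only if a nonzero solution $\phi$ satisfies $\phi(0)=\phi(t)=\int_0^t\phi=0$.

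Suppose this happens for some $t<L$. Then $\psi:=\phi\mathbf{1}_{[0,t]}\in X$ and $Q(\psi)=0$. If $Q\geq0$ on $X$, then $\psi$ minimizes $Q$ and is itself a solution. This is impossible, since $\psi\not\equiv0$ vanishes on $(t,L)$.

Conversely, consider the minimum of $Q$ over $\phi\in W^{1,2}_0(0,t)$ with $\int\phi=0$ and $\int\phi^2=1$. It is continuous in $t$ and positive for small $t$. If it is negative at $L$, then it vanishes at some $t<L$, and the minimizer is a solution as above.

(ii) On the two arcs, let $\vartheta\in[0,\alpha_i]$ be the turning angle measured from the segment. Let $Y$ be the space of Lipschitz functions that vanish at those endpoints where $k\neq0$. By the observation on endpoints, we may test $Q$ on the mean zero elements of $Y$. Wherever $z:=\sin\vartheta\neq0$, equation \eqref{eq:Jacobi} gives Picone's identity
\[
k^{p-2}\phi'^2-\mu\phi^2=k^{p-2}z^2\big((\phi/z)'\big)^2+\big(k^{p-2}z'\phi^2/z\big)'.
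\]
The last bracket has modulus $k^{p-1}|\cot\vartheta|\phi^2$. This is $O(\vartheta^{1-2/p})$ as $\vartheta\to0$, and it also tends to $0$ at every zero of $\phi$. On the segment, $\mu=-1$. Therefore
\begin{equation}\label{eq:Picone}
Q(\phi)\geq0\quad\text{if $\phi\in Y$ vanishes wherever $\vartheta=\pi$.}
\end{equation}
This settles the case $\alpha_1\leq\pi$. If $\alpha_i\geq\pi$, let $v_i:=(\sin\vartheta)_+$ on the $i$-th arc and $v_i:=0$ elsewhere. Then $Q(v_i)=0$.

Suppose that $\alpha_0\geq\pi$ and $\alpha_1>\pi$. Then $\phi:=v_1-v_0\in X$ and $Q(\phi)=0$. If $Q\geq0$ on $X$, then $\phi$ is a minimizer, and $k^{p-2}\phi'$ is continuous. But it jumps at the point $s_*\in(0,L)$ of the longer arc where $\vartheta=\pi$. So the curve is not minimal.

Finally suppose that $\alpha_0<\pi<\alpha_1$. Let $u:=\sin(\alpha_i-\vartheta)/\sin\alpha_i$ on the nontrivial arcs and $u:=1$ on the segment. Then $u\in Y$, $u(s_*)=-1$, and $G:=\int u=\ell+g(\alpha_0)+g(\alpha_1)$. By \eqref{eq:Jacobi}, $Q(u,\phi)=\int\phi$ for $\phi\in Y$. If $G>0$, then \eqref{eq:negative} holds with $v=v_1$. If $G\leq0$, then for $\phi\in X$ we obtain from \eqref{eq:Picone}
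\[
0\leq Q(\phi+\phi(s_*)u)=Q(\phi)+\phi(s_*)^2G\leq Q(\phi).\qedhere
\]
\end{proof}

\section{The existence of stable non-minimal $p$-elasticae}\label{sect:examples}

We start from boundary data with two separate families of minimizers and perturb the data in favor of one family.

\begin{lemma}\label{lem:split}
Suppose that the tangents of the minimizers in some $\Ac$ form a union $\M_+\cup\M_-$ of two nonempty sets at positive uniform distance. Suppose also that some $T_+\in\M_+$ coincides near $L$ with no element of $\M_-$. Then there is a stable non-minimal curve in $\R^d$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that the closed uniform $r$-neighborhood $\mathcal U$ of $\M_-$ does not meet $\M_+$. Let $\mathcal A_\delta$ be the set of admissible tangents that equal $T_+$ on $[L-\delta,L]$.

Take $T_-\in\M_-$. Let $\chi_\delta$ be $0$ on $[0,L-2\delta]$, $1$ on $[L-\delta,L]$, and linear in between. Since $T_+(L)=T_-(L)$, we have $T_-+\chi_\delta(T_+-T_-)\to T_-$ in $W^{1,p}$ as $\delta\to0$. Normalizing and applying Lemma~\ref{lem:correct}, we obtain elements of $\mathcal A_\delta$ that converge to $T_-$ in $W^{1,p}$.

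Hence for small $\delta$ the energy has a minimizer $T_\delta$ in $\mathcal A_\delta\cap\mathcal U$, and the energies of $T_\delta$ tend to $\min_{\Ac}\B_p$. By compactness and lower semicontinuity, the uniform distance from $T_\delta$ to $\M_-$ tends to $0$. So $T_\delta$ is interior to $\mathcal U$ for small $\delta$, and $T_\delta|_{[0,L-\delta]}$ is stable.

This arc has the same boundary data as $T_+|_{[0,L-\delta]}$. If it were minimal, then $T_\delta$ would be a minimizer in $\Ac$, and so $T_\delta\in\M_-$. This contradicts the choice of $T_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-global} (ii)]
\emph{Case 1: $d=2$.}
By H\"older's inequality, the doubly covered circle minimizes $\B_p$ among curves of the same length and rotation number. It is thus stable, but it has more energy than the once covered circle.

\emph{Case 2: $d=3$ and $p\geq2$.}
Let $L=2\pi$ and $0<r<1$. The two helices with tangents
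\[
T_\pm(s)=(r\cos s,\pm r\sin s,\sqrt{1-r^2})
\]
have the same boundary data. Any admissible $T$ is periodic with mean $\bar T=\sqrt{1-r^2}\,e_3$. Wirtinger's inequality gives $\int|T'|^2\geq\int|T-\bar T|^2=2\pi r^2$, so $\int|T'|^p\geq2\pi r^p$. Equality forces $T=\bar T+re_1\cos s+b\sin s$, and then $|T|\equiv1$ gives $b=\pm re_2$. So $T_\pm$ are the only minimizers, and Lemma~\ref{lem:split} applies.

\emph{Case 3: $p<2$.}
Let $L=1$. Let $\Lambda>0$ be the minimum of $\int_0^1|v'|^p$ over $1$-periodic functions with $\int v=0$ and $\int v^2=1$. Every minimizer satisfies
\[
(|v'|^{p-2}v')'+\Lambda v=0,\qquad \tfrac1q|v'|^p+\tfrac\Lambda2v^2=\Lambda\big(\tfrac1q+\tfrac12\big).
\]
Fix one, translated so that $v(0)v'(0)\neq0$. As $q>2$, the equation is a locally Lipschitz system for $(v,|v'|^{p-2}v')$. So exactly two minimizers take the value $v(0)$ at $0$, namely $v$ and $\check v:=v(1-\cdot)$.

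We extend this to periodic $u:[0,1]\to\R^d$ with $\int u=0$ and $\int|u|^2=1$, by averaging in the manner of Marcinkiewicz--Zygmund. Let $\lambda_i$ be the eigenvalues of $\int u\otimes u$, so that $\sum\lambda_i=1$. With $c_p:=\int_{\bS^{d-1}}|\omega_1|^pd\omega$, we have
\[
c_p\int_0^1|u'|^p=\int_{\bS^{d-1}}\int_0^1|\langle\omega,u'\rangle|^p\,ds\,d\omega\geq\Lambda\int_{\bS^{d-1}}\Big(\sum_i\lambda_i\omega_i^2\Big)^{p/2}d\omega\geq c_p\Lambda.
\]
The last step uses the strict concavity of $x^{p/2}$, and is strict unless $u$ takes values in a line. Hence $\int|u'|^p\leq\Lambda$ and $u(0)=v(0)e_1$ together imply $u\in\{ve_1,\check ve_1\}$.

Now take the boundary data of the tangent $\eps ve_1+\sqrt{1-\eps^2v^2}\,e_d$. Its mean is $\bar T=(1-\frac12\eps^2+O(\eps^4))e_d$. For any minimizer $T$ with these data, $u:=(T-\bar T)/\eps$ is periodic and has mean zero. As $\eps\to0$,
\[
\int|u|^2=\frac{1-|\bar T|^2}{\eps^2}\to1,\qquad u(0)\to v(0)e_1,\qquad\int|u'|^p\leq\Lambda+o(1).
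\]
By compactness, for small $\eps$ every such $u$ is uniformly close to $ve_1$ or to $\check ve_1$. This splits the minimizers into two sets $\M_\pm$ at positive distance. Both are nonempty, since $T\mapsto T(1-\cdot)$ exchanges them.

It remains to check that two minimizers which agree near $L$ are equal. Since $q>2$, equation \eqref{eq:EL} is a locally Lipschitz system for $(T,W)$. In particular, a minimizer is not constant on any interval. On the common interval the difference of the two multipliers $F$ is parallel to $T(s)$, so it is zero. Uniqueness for the system gives the claim, and Lemma~\ref{lem:split} applies.
\end{proof}

\section{The instability of closed $p$-elasticae}\label{sect:closed}

In this section $p\in(1,\infty)$ is arbitrary. Let $\gamma$ be a twisted $p$-elastica in $\R^3$, with Frenet frame $(T,N,B)$ and torsion $\tau$. The binormal component of \eqref{eq:EL} reads $\langle F,B\rangle=-k^{p-1}\tau\neq0$. After a similarity we may thus assume that $F=e_3$. We write $u:=\langle T,e_3\rangle$. By \eqref{eq:h}, $u$ and $k$ have the same critical points.

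\begin{proposition}\label{prop:index}
If $k$ is non-constant and has at least six critical points in $[0,L)$, then $\gamma$ is unstable in $\R^3$.
\end{proposition}

\begin{proof}
Consider the manifold of pairs $(\rho,S)\in C([0,L])\times C^1([0,L];\bS^2)$ near $(1,T)$, with $S=T$ at both endpoints. The curve $t\mapsto P_0+\int_0^t\rho S$ has unit tangent $S$ and energy $\int|S'|^p\rho^{1-p}$. Since $k>0$, the functional
\[
\mathcal J[\rho,S]:=\int_0^L\Big(\frac1p|S'|^p\rho^{1-p}+\big(h-\langle e_3,S\rangle\big)\rho\Big)dt
\]
is smooth. By \eqref{eq:EL} and \eqref{eq:h}, $(1,T)$ is a critical point.

The constraints $\int\rho=L$ and $\int\rho S=P_1-P_0$ define a submanifold of codimension four (see the proof of Lemma~\ref{lem:correct}). On it, $\mathcal J$ differs from $\frac1p\B_p$ by a constant. Suppose that $\gamma$ is stable. Then $(1,T)$ is a local minimizer on this submanifold, so the Hessian of $\mathcal J$ at $(1,T)$ has index at most four.

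We now apply the Maupertuis principle. On $\{x\in\bS^2\mid x_3<h\}$ put $\varkappa(x):=(q(h-x_3))^{1/p}$, so that $\varkappa(T)=k$. The smooth map $S\mapsto(|S'|/\varkappa(S),S)$ sends $T$ to $(1,T)$, and
\[
\mathcal J\big[|S'|/\varkappa(S),S\big]=\int_0^L\varkappa(S)^{p-1}|S'|\,dt.
\]
This is the length of $S$ in the metric $\varkappa^{2p-2}g_{\bS^2}$. Thus $T$ is a reparametrized geodesic whose index with fixed endpoints is at most four.

The vector field $x\mapsto e_3\times x$ is Killing for this metric, so its normal part along $T$ is a Jacobi field. The normal direction is $B$, and
\[
\langle e_3\times T,B\rangle=-\langle e_3,N\rangle=-u'/k.
\]
This Jacobi field is nontrivial and vanishes at six points $s_1<\dots<s_6<L$. By the Morse index theorem \cite[Theorem 15.1]{Milnor}, the index of a geodesic equals the number of interior points conjugate to its initial point. So $T|_{[s_1,L]}$ has index at least five. By density, the negative directions may be taken smooth and compactly supported in $(s_1,L)$. This is a contradiction.
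\end{proof}

We next show that closedness forces six critical points. For $p=2$, the bounds \eqref{eq:Theta} below are those of Puiseux and Halphen for the spherical pendulum.

\begin{lemma}\label{lem:six}
If $\gamma$ extends to an $L$-periodic twisted $p$-elastica, then $k$ is non-constant and has at least six critical points in $[0,L)$.
\end{lemma}

\begin{proof}
Since $\int_0^Lu=0$ and $\gamma$ is non-planar, we have $u_-:=\min u<0<u_+:=\max u$. By \eqref{eq:EL}, the quantity $c:=\langle T\times W,e_3\rangle=k^{p-1}\langle B,e_3\rangle\neq0$ is constant. Hence
\[
|\langle B,e_3\rangle|=b(u):=|c|\,\big(q(h-u)\big)^{-1/q},\qquad u'^2=k^2\big(1-u^2-b(u)^2\big).
\]
The function $b$ is positive, strictly increasing, and strictly convex. So $1-u^2-b(u)^2$ is strictly concave in $u$, and its zeros are exactly $u_\pm\in(-1,1)$. As $u$ is analytic, its critical points in $[0,L)$ are $n$ maxima and $n$ minima in alternation, for some $n\geq1$.

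The azimuth $\varphi$ of $T$ about $e_3$ satisfies $(1-u^2)\varphi'=k\langle B,e_3\rangle$. It is therefore monotone, and between consecutive critical points it changes by
\[
\Theta=\int_{u_-}^{u_+}f(u,b(u))\,du,\qquad f(u,b):=\frac{b}{(1-u^2)\sqrt{1-u^2-b^2}}.
\]
Periodicity of $T$ gives $n\Theta\in\pi\Z$. So $n\geq3$ will follow from
\begin{equation}\label{eq:Theta}
\frac\pi2<\Theta<\pi.
\end{equation}

Let $-1<x<y<1$, and let $l$ be the affine function that agrees with $\sqrt{1-u^2}$ at $x$ and $y$. Then $l(\pm1)>0$ by concavity, and
\[
1-u^2-l(u)^2=(1+l'^2)(y-u)(u-x),\qquad\frac{l(u)}{1-u^2}=\frac{l(1)}{2(1-u)}+\frac{l(-1)}{2(1+u)}.
\]
For $z=\pm1$, an elementary integral gives
\[
\int_x^y\frac{du}{|z-u|\sqrt{1-u^2-l(u)^2}}=\frac{\pi}{\sqrt{(1+l'^2)(z-x)(z-y)}}=\frac{\pi}{l(z)}.
\]
It follows that
\begin{equation}\label{eq:pi}
\int_x^yf(u,l(u))\,du=\pi.
\end{equation}

Note that $f$ is strictly increasing in its second argument. For $(x,y)=(u_-,u_+)$, convexity gives $b<l$ on $(x,y)$, so $\Theta<\pi$. For $(x,y)=(u_-,-u_-)$, we have $l\equiv b(u_-)$ and the integrand in \eqref{eq:pi} is even. Since $b$ is increasing,
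\[
\Theta>\int_{u_-}^0f(u,b(u_-))\,du=\frac\pi2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The once covered circle is minimal by Fenchel's theorem and H\"older's inequality. Conversely, let $\gamma$ be stable. By \eqref{eq:EL} we have $(T\wedge W)'=F\wedge T$. Since $\int T=0$ and $W\perp T$, this gives $W(0)=W(L)$. So $\gamma$ extends to an $L$-periodic $p$-elastica.

By Proposition~\ref{prop:index} and Lemma~\ref{lem:six}, $\gamma$ is not twisted. If it were a non-planar flat-core $p$-elastica, then a period starting at a zero of $k$ would consist of segments and complete loops. By \eqref{eq:advance} this contradicts $\int T=0$. Hence $\gamma$ is planar by Proposition~\ref{prop:structure}.

By \cite{MY_AMPA}, a closed planar $p$-elastica is a circle or a figure-eight, possibly multiply covered. For a figure-eight, $k$ is non-constant and $\frac L2$-periodic. Suppose that $\gamma$ is not a once covered circle. We claim that there are $0\leq s_1<s_2<L$ with a common tangent line and with $k(s_2)\neq0$. This is clear for a multiply covered circle. For a figure-eight, consider $z:=\langle F,\gamma\rangle$. Its derivative $z'=h-k^p/q$ is non-constant, $\frac L2$-periodic, and of mean zero. So $h>0$, and $z$ attains its maximum at some $s_1<\frac L2$ and at $s_2=s_1+\frac L2$. The tangent lines at these points coincide, and $k(s_2)^p=qh>0$.

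We conclude by the cut-and-paste trick of Miura--Yoshizawa \cite{MY_Crelle}. Rotate $\gamma|_{[s_1,s_2]}$ out of its plane about the common tangent line, through a small angle. The new curve lies in $\Ac$, is $W^{2,p}$-close to $\gamma$, and has the same energy. It is therefore also stable, and hence of class $C^2$. But its curvature vector jumps at $s_2$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Gruen} F.~Gruen, \emph{Existence of closed non-planar $p$-elasticae}, arXiv:2609.02073.

\bibitem{GM} F.~Gruen and T.~Miura, \emph{Regularity and structure of non-planar $p$-elasticae}, arXiv:2501.07987.

\bibitem{INSZ} R.~Ignat, L.~Nguyen, V.~Slastikov, and A.~Zarnescu, \emph{On the uniqueness of minimisers of Ginzburg--Landau functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 589--613.

\bibitem{JBAS} M.~Journ\'ee, F.~Bach, P.-A.~Absil, and R.~Sepulchre, \emph{Low-rank optimization on the cone of positive semidefinite matrices}, SIAM J. Optim. \textbf{20} (2010), 2327--2351.

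\bibitem{LS} J.~Langer and D.~A.~Singer, \emph{Curve straightening and a minimax argument for closed elastic curves}, Topology \textbf{24} (1985), 75--88.

\bibitem{Maddocks} J.~H.~Maddocks, \emph{Stability of nonlinearly elastic rods}, Arch. Rational Mech. Anal. \textbf{85} (1984), 311--354.

\bibitem{Milnor} J.~Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{Miura20} T.~Miura, \emph{Elastic curves and phase transitions}, Math. Ann. \textbf{376} (2020), 1629--1674.

\bibitem{MW} T.~Miura and G.~Wheeler, \emph{Uniqueness and minimality of Euler's elastica with monotone curvature}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1708.

\bibitem{MY_AMPA} T.~Miura and K.~Yoshizawa, \emph{Complete classification of planar $p$-elasticae}, Ann. Mat. Pura Appl. (4) \textbf{203} (2024), 2319--2356.

\bibitem{MY_Crelle} T.~Miura and K.~Yoshizawa, \emph{General rigidity principles for stable and minimal elastic curves}, J. Reine Angew. Math. \textbf{810} (2024), 253--281.

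\bibitem{MY_JLMS} T.~Miura and K.~Yoshizawa, \emph{Variational stabilization of degenerate $p$-elasticae}, J. Lond. Math. Soc. (2025), arXiv:2310.07451.

\bibitem{MY_pin} T.~Miura and K.~Yoshizawa, \emph{Stability of flat-core pinned $p$-elasticae}, arXiv:2508.10314.

\bibitem{SS} Yu.~L.~Sachkov and E.~F.~Sachkova, \emph{Exponential mapping in Euler's elastic problem}, arXiv:1303.1746.

\end{thebibliography}

\end{document}
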